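# The rigid $G_2$ local systems from two explicit matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Dettweiler and Reiter on rigid local systems and motives of type $G_2$. One formula gives monodromy matrices inside $G_2$ for all parameter values. The local monodromy follows from a $3\times3$ determinant, and Zariski density from two root strings. A lemma on block matrices then gives the sheaves in every characteristic $\ne2,\ell$, and the motives.

## 1. Introduction

Let $S=\mathbb P^1\setminus\{0,1,\infty\}$ and $E=\overline{\mathbb Q}_\ell$. Let $k$ be an algebraically closed field of characteristic $\neq 2,\ell$. We identify a continuous character of $\pi_1^{\rm tame}(\mathbb G_{m,k})$ with its value on a fixed topological generator. The characters then form a subgroup $\Lambda_k\subset E^\times$ containing $-1$.

A tame lisse sheaf is *rigid* if it is determined by its local monodromy. An $n\times n$ matrix is *regular* if it has one Jordan block for each eigenvalue. Equivalently, its centralizer has the least possible dimension, $n$.

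**Theorem A.** *Let $x,y,z\in\Lambda_k$ satisfy $xyz=1$, and suppose that*
$$P=(1+x)(1+y)(1+z)\qquad\text{and}\qquad Q=(x+y)(y+z)(z+x)$$
*are nonzero. Then there is a tame lisse $E$-sheaf of rank $7$ on $S_k$, rigid and cohomologically rigid, whose monodromy is Zariski dense in $G_2$. Its local monodromy is:*

- *at $0$, the involution $\operatorname{diag}(-1,-1,-1,-1,1,1,1)$;*
- *at $1$, unipotent with Jordan blocks of sizes $3,2,2$;*
- *at $\infty$, regular with eigenvalues $1,x^{\pm1},y^{\pm1},z^{\pm1}$.*

**Theorem B.** *There is a family $(M_s)$ of rank $7$ motives for motivated cycles, with rational coefficients and parametrized by $S_{\mathbb Q}$, such that $M_s$ has motivic Galois group of type $G_2$ for all $s\in S(\mathbb Q)$ outside a thin set. Its geometric monodromy is that of Theorem A for $x=y=z=1$.*

**Theorem C.** *A cohomologically rigid tame lisse sheaf of rank $7$ on an open subset of $\mathbb P^1_k$, with monodromy dense in $G_2$, is ramified at exactly three points. Up to an automorphism of $\mathbb P^1$, it is one of the sheaves of Theorem A.*

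These are Theorems 1, 2 and 1.3.1 of Dettweiler and Reiter [DR]. In their notation $(x,y,z)=(\varphi,\eta,\overline{\varphi\eta})$. The condition $PQ\ne0$ is exactly their hypothesis
$$\varphi,\ \eta,\ \varphi\eta,\ \varphi\eta^2,\ \varphi^2\eta,\ \varphi\bar\eta\ \ne\ -\mathbf 1,$$
and the five rows of their table are the possible shapes of the regular matrix at $\infty$.

### Earlier proofs

The proof in [DR] is the only one I know that covers all parameters and characteristics. It rests on Katz's theory of middle convolution [K96], including preservation of irreducibility and rigidity and the formulas for local monodromy. It follows Jordan forms through six convolutions in each of five cases. It then places the monodromy in $G_2$ by an Euler characteristic computation on $\bigwedge^3$ and a theorem of Aschbacher, and obtains density from the list of maximal subgroups. The construction of the motives also uses Weil II, a theorem of Kisin and Wortmann, and an appendix written with Katz.

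For $x=y=z=1$, Feit–Fong and Thompson had found the corresponding triple in $G_2(\mathbb F_p)$. Guralnick and Malle [GM] obtain it in characteristic zero from character theory and subgroup classifications. Yun [Y] constructs $G_2$-motives by geometric Langlands methods, and Færgeman [F] proves by such methods that rigid $G$-local systems are motivic.

### What is new

The statements are known. The simplifications are these.

1. **A closed formula in $G_2$ (§2).** It works for all parameters, and its two coefficients are $\sqrt P$ and $\sqrt Q$, which explains the hypothesis. This proves the topological form of Theorem A without convolution, case distinctions or subgroup classification.
2. **One descent lemma (§3).** Convolution is needed only to show that these matrices come from geometry. We use its definition and prove the two properties we need. No theorem of [K96] is used, and no intermediate Jordan form is computed.
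3. **A shorter passage to motives (§4).** Exactness replaces the weight analysis of the iterated convolution. An exterior power removes the scalar character that [DR] determine by arithmetic arguments.

Starting from explicit matrices follows Levelt's treatment of hypergeometric groups. Lemma 3 is a form of the known matrix formula for convolution [DR00, V]. Lemma 4 is a direct proof of Katz's reduction step for a class that contains Simpson's even and odd families [Si]. The double cover in §4 is Katz's, and the specialization argument follows André [A]. Generation of compact $\mathfrak g_2$ by two elements exchanged by an involution is studied by other means in [PRJ].

## 2. The two matrices

Write $\pi_1(S(\mathbb C))=\langle\gamma_0,\gamma_1,\gamma_\infty\mid\gamma_0\gamma_1\gamma_\infty=1\rangle$. A *pair* $(V;A,B)$ is a finite-dimensional representation of this group in which $\gamma_0,\gamma_1$ act by $A,B$. In this section $E$ may be any algebraically closed field of characteristic zero.

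Let $V$ have basis $e_0,e_1,e_2,e_3,f_1,f_2,f_3$. We use the standard model of $G_2$ as the stabilizer in $\mathrm{SL}(V)$ of
$$\omega=e_1e_2e_3+f_1f_2f_3+e_0(e_1f_1+e_2f_2+e_3f_3)\in\textstyle\bigwedge^3V$$
(see [FH, Lecture 22]). It contains $\mathrm{SL}_3$, which acts on $\langle e_1,e_2,e_3\rangle$ and dually on $\langle f_1,f_2,f_3\rangle$. The diagonal torus has weights $0,\varepsilon_i,-\varepsilon_i$ on $e_0,e_i,f_i$, where $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. The roots are $\pm\varepsilon_i$ and $\varepsilon_i-\varepsilon_j$.

Define the following maps, where $X$ and $Y$ kill the basis vectors not listed:
$$\begin{aligned}
A&:\ e_0\mapsto-e_0,\quad e_i\leftrightarrow f_i\quad(i=1,2,3),\\
X&:\ f_1\mapsto2e_0,\quad e_0\mapsto e_1,\quad e_2\mapsto f_3,\quad e_3\mapsto-f_2,\\
Y&:\ f_1\mapsto-f_2,\quad e_2\mapsto e_1.
\end{aligned}$$
Substitution gives $A\omega=\omega$, $\det A=1$ and $X\omega=Y\omega=0$. So $A\in G_2$, and $X,Y$ are root vectors of $\mathfrak g=\mathfrak g_2$ for the roots $\varepsilon_1$ and $\varepsilon_1-\varepsilon_2$. Put
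$$N=aX+bY,\qquad B=\exp N,\qquad\text{where }a^2=P,\quad b^2=Q.$$

**Proposition 1.** *Let $xyz=1$ and $P\neq0$.*

1. *$A$ and $B$ have the Jordan forms prescribed at $0$ and $1$ in Theorem A.*
2. *$AB$ has eigenvalues $1,x^{\pm1},y^{\pm1},z^{\pm1}$, counted with multiplicity.*
3. *If $Q\ne0$, then $\langle A,B\rangle$ is Zariski dense in $G_2$. If $Q=0$, the pair is reducible.*

*Proof.* (1) The claim for $A$ is clear. The image of $N$ is $\langle e_0,e_1,f_2,f_3\rangle$, while $N^2$ sends $f_1$ to $2a^2e_1$ and kills the other basis vectors. So $N,N^2,N^3$ have ranks $4,1,0$.

(2) The product $AB$ acts by
$$\begin{aligned}
e_0&\mapsto-e_0+af_1, & f_1&\mapsto e_1-2ae_0-be_2+a^2f_1,\\
e_1&\mapsto f_1, & e_2&\mapsto f_2+bf_1+ae_3,\\
f_2&\mapsto e_2, & e_3&\mapsto f_3-ae_2,\\
f_3&\mapsto e_3.
\end{aligned}$$
The block of $t-AB$ indexed by $e_0,e_1,f_2,f_3$ is $\operatorname{diag}(t+1,t,t,t)$. Put $\delta=t-t^{-1}$ and $\theta=(t+1)^2/t$, so that $\delta/\theta=(t-1)/(t+1)$ and $\delta^2=\theta^2-4\theta$. Eliminating the diagonal block gives
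$$\det(t-AB)=t^3(t+1)\det\begin{pmatrix}\delta(1-a^2/\theta)&-b&0\\ b&\delta&a\\ 0&-a&\delta\end{pmatrix}=t^3(t-1)F(\theta),$$
where
$$F(\theta)=(\theta-P)(\theta^2-4\theta+P)+Q\theta.$$

Put $\theta_x=(1+x)^2/x$, and define $\theta_y,\theta_z$ likewise. Since $(t-x)(t-x^{-1})=t(\theta-\theta_x)$, we must show that $F(\theta)=(\theta-\theta_x)(\theta-\theta_y)(\theta-\theta_z)$. From $xyz=1$ we get
$$\theta_x+\theta_y+\theta_z=P+4,\qquad\theta_x\theta_y\theta_z=P^2,\qquad P-\theta_x=(1+x)(y+z).$$
So the two monic cubics have the same coefficient of $\theta^2$, the same value $-P^2$ at $0$, and the same value $PQ$ at $P\neq0$. Hence they are equal.

(3) If $b=0$, then $\langle e_0,e_1,f_1\rangle$ is invariant. Suppose $b\ne0$, and let $\mathfrak h$ be the Lie algebra of the Zariski closure of $\langle A,B\rangle$. It contains $N$. It is stable under $\operatorname{Ad}A$, which exchanges $\mathfrak g_\alpha$ and $\mathfrak g_{-\alpha}$ for every root $\alpha$.

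Give $\varepsilon_1,\varepsilon_2,\varepsilon_3$ the degrees $2,-1,-1$. Then $\mathfrak g$ lies in degrees $-3,\dots,3$, and $X,Y$ have degrees $2,3$. Hence $(\operatorname{ad}N)^3=a^3(\operatorname{ad}X)^3$, and this operator vanishes outside degree $-3$. Along the two $\varepsilon_1$-strings of four roots it gives isomorphisms
$$\mathfrak g_{\varepsilon_2-\varepsilon_1}\xrightarrow{\sim}\mathfrak g_{\varepsilon_1-\varepsilon_3},\qquad\mathfrak g_{\varepsilon_3-\varepsilon_1}\xrightarrow{\sim}\mathfrak g_{\varepsilon_1-\varepsilon_2}.$$
Applying it to $ANA$ shows that $\mathfrak g_{\varepsilon_1-\varepsilon_3}\subset\mathfrak h$, because $b\ne0$. Applying $\operatorname{Ad}A$ and then $(\operatorname{ad}N)^3$ again shows that $Y\in\mathfrak h$. Then $X\in\mathfrak h$ as well. So $\mathfrak h$ contains the root spaces of the simple roots $\varepsilon_1,\ \varepsilon_2-\varepsilon_1$ and of their negatives, and $\mathfrak h=\mathfrak g$. ∎

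Rigidity and regularity follow in the usual way from Scott's inequality [Sc]: if $g_1,\dots,g_n\in\mathrm{GL}(W)$ have product $1$ and generate $G$, then
$$\sum_i\operatorname{rk}(g_i-1)\ \ge\ 2\dim W-\dim W^G-\dim(W^*)^G.\tag{1}$$

**Lemma 2.** *Let $(V;A,B)$ and $(V';A',B')$ be pairs with the Jordan forms prescribed at $0$ and $1$ in Theorem A, and let $V$ be irreducible. Then $AB$ is regular. If $AB$ and $A'B'$ have the same characteristic polynomial $\chi$, then $V\cong V'$.*

*Proof.* The centralizers of $A$ and $B$ have dimensions $4^2+3^2=25$ and $3^2+3^2+1=19$. Let $c$ be the dimension of the centralizer of $AB$. Inequality (1) for $\operatorname{End}V$ reads $24+30+(49-c)\ge96$. So $c\le7$, and $AB$ is regular.

Thus $V\cong E[t]/(\chi)$ with $t$ acting as $AB$. By Cayley–Hamilton, the maps intertwining $AB$ with $A'B'$ form a space of dimension $7$. For $W=\operatorname{Hom}(V,V')$ the left side of (1) is therefore $24+30+42<2\cdot49$. So there is a nonzero map of pairs $V\to V'$ or $V'\to V$. It is an isomorphism, since $V$ is irreducible and the dimensions agree. ∎

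Proposition 1 and Lemma 2 prove Theorem A for topological local systems on $S(\mathbb C)$. The index of rigidity is $25+19+7-49=2$, which is cohomological rigidity.

## 3. The matrices come from geometry

For $\lambda\in E^\times$, let $L_\lambda$ be the rank one local system on $\mathbb C^\times$ with monodromy $\lambda$. Let $T=\{(u,s)\in S\times S:u\ne s\}$ and $\pi(u,s)=s$. For a local system $W$ on $S$ and $\lambda\ne1$, define
$$\Phi_!W=R^1\pi_!\big(W(u)\otimes L_\lambda(u-s)\big),\qquad\Phi_*W=R^1\pi_*\big(W(u)\otimes L_\lambda(u-s)\big).$$
The *middle convolution* $\mathrm{MC}_\lambda W$ is the image of $\Phi_!W\to\Phi_*W$.

**Lemma 3.** *Let $(W;A,B)$ be a pair for which $\lambda BA-1$ is invertible. Then $\mathrm{MC}_\lambda W$ is the space $(A-1)W\oplus(B-1)W$, with*
$$\gamma_0(v,w)=\big(\lambda Av,\ w+(B-1)v\big),\qquad\gamma_1(v,w)=\big(v+\lambda(A-1)w,\ \lambda Bw\big).\tag{2}$$

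*Proof.* Take $s=\frac12$. The fundamental group of the fibre $\mathbb C\setminus\{0,s,1\}$ is free on standard loops $\gamma_0,\gamma_s,\gamma_1$, based off the real axis, whose product encircles the three points. They act on $W$ by $A,\lambda,B$.

Since $\lambda\ne1$, each class in $H^1$ contains a unique cocycle $c$ with $c(\gamma_s)=0$. The coordinates $(v,w)=(c(\gamma_0),c(\gamma_1))$ identify $H^1$ with $W\oplus W$.

A class comes from $H^1_c$ exactly when it vanishes on small circles around $0,1,s,\infty$. At $s$ and $\infty$ this is automatic, because $\lambda-1$ and $\lambda AB-1$ are invertible. At $0$ and $1$ it means that $v\in(A-1)W$ and $w\in(B-1)W$.

By Artin's formula for the braid action, moving $s$ around $0$ composes $c$ with the automorphism that conjugates $\gamma_0,\gamma_s$ by $\sigma=\gamma_0\gamma_s$ and fixes $\gamma_1$. Moving $s$ around $1$ conjugates $\gamma_s,\gamma_1$ by $\sigma=\gamma_s\gamma_1$ and fixes $\gamma_0$. In either case a conjugated generator $g$ commutes with $\sigma$ on $W$, so
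$$c(\sigma g\sigma^{-1})=\sigma c(g)-(g-1)c(\sigma).$$
Add the coboundary $g\mapsto(g-1)c(\sigma)$. The new cocycle has the value $\sigma c(g)$ on the two conjugated generators, and $c(g)+(g-1)c(\sigma)$ on the third. In the two cases $c(\sigma)$ equals $v$ and $\lambda w$ respectively. This gives (2). ∎

Fix a subgroup $\Lambda\subset E^\times$. A *twist* of a pair multiplies $A$ and $B$ by elements of $\Lambda$. Call a pair *almost quadratic* if the eigenvalues of $A$, $B$ and $BA$ lie in $\Lambda$, and
$$\operatorname{rk}\big((A-\alpha')(A-\alpha)\big)+\operatorname{rk}\big((B-\beta')(B-\beta)\big)\le1\tag{3}$$
for some $\alpha,\alpha',\beta,\beta'\in\Lambda$. This property passes to twists and to subrepresentations. The pair of §2 has it whenever $-1,x,y,z\in\Lambda$, because $A^2=1$ and $(B-1)^2=N^2$ has rank one.

**Lemma 4.** *An irreducible almost quadratic pair $(V;A,B)$ of dimension $n\ge2$ is a twist of $\mathrm{MC}_\lambda W$, for some $\lambda\in\Lambda\setminus\{1\}$ and some irreducible almost quadratic pair $W$ of smaller dimension.*

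*Proof. Step 1: block form.* By (3), the dimensions of the kernels of $A-\alpha$, $A-\alpha'$, $B-\beta$, $B-\beta'$ add up to at least $2n-1$. Arrange that for each of $A$ and $B$ the primed kernel is at least as large as the other, and twist so that $\alpha'=\beta'=1$.

Then the dimensions of $V_1=\ker(B-1)$ and $V_2=\ker(A-1)$ add up to at least $n$. Irreducibility gives $V_1\cap V_2=0$. Hence $V=V_1\oplus V_2$, and
$$A=\begin{pmatrix}A_1&0\\A_2&1\end{pmatrix},\qquad B=\begin{pmatrix}1&B_1\\0&B_2\end{pmatrix}.$$
For any pair of this shape, $B-A^{-1}$ equals $1-A^{-1}$ on $V_1$ and $B-1$ on $V_2$. Therefore
$$\operatorname{im}(BA-1)=\operatorname{im}(A-1)+\operatorname{im}(B-1),\tag{4}$$
which is an invariant subspace. For our pair it is nonzero, so it is all of $V$. Thus $BA-1$ is invertible.

*Step 2: rescaling.* Choose an eigenvalue $\lambda$ of $BA$. Then $\lambda\in\Lambda\setminus\{1\}$. Define a pair $\tilde V$ on the same space by
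$$\tilde A=\begin{pmatrix}\lambda^{-1}A_1&0\\A_2&1\end{pmatrix},\qquad\tilde B=\begin{pmatrix}1&\lambda^{-1}B_1\\0&\lambda^{-1}B_2\end{pmatrix}.$$
Then $\tilde B\tilde A=\lambda^{-1}BA$, so the eigenvalues of $\tilde A,\tilde B,\tilde B\tilde A$ lie in $\Lambda$.

Since $A-1$ has kernel exactly $V_2$, and $\tilde A-1$ kills $V_2$, we have
$$\operatorname{rk}\big((\tilde A-1)(\tilde A-\alpha/\lambda)\big)\le\operatorname{rk}(A_1-\alpha)=\operatorname{rk}\big((A-1)(A-\alpha)\big).$$
The same holds for $B$. So $\tilde V$ is almost quadratic.

The pair $\tilde V$ has no nonzero fixed vector. Indeed, if $v_1+v_2$ is fixed, with $v_i\in V_i$, then $Av_1=\lambda v_1$ and $Bv_2=\lambda v_2$. A nonzero $v_i$ would therefore span a line invariant under $A$ and $B$.

By (4), the invariant subspace $\operatorname{im}(\tilde B\tilde A-1)$ of $\tilde V$ is thus nonzero. It is proper by the choice of $\lambda$. Let $W$ be an irreducible subrepresentation of it. Then $W$ is almost quadratic and $\dim W<n$.

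*Step 3: recovering $V$.* Lemma 3 applies to $\tilde V$ and to $W$, because $\lambda\tilde B\tilde A-1=BA-1$ is invertible. Consider
$$j:V\to\mathrm{MC}_\lambda\tilde V,\qquad j(v)=\big((\tilde A-1)v,\ (\tilde B-1)v\big).$$
It is injective because $\tilde V$ has no fixed vector. It is surjective because its two components depend only on $v_1$ and $v_2$ respectively.

For any matrix $M$, the product $(\tilde A-1)M$ depends only on the first block row of $M$, and $(\tilde B-1)M$ only on the second. Comparing rows gives
$$\begin{aligned}
(\tilde A-1)A&=\lambda\tilde A(\tilde A-1), & (\tilde B-1)A&=(\tilde B-1)\tilde A,\\
(\tilde A-1)(B-1)&=\lambda(\tilde A-1)(\tilde B-1),\qquad & (\tilde B-1)B&=\lambda\tilde B(\tilde B-1).
\end{aligned}$$
By (2), these identities say that $j$ is equivariant. So $\mathrm{MC}_\lambda\tilde V\cong V$ is irreducible. Its subrepresentation $\mathrm{MC}_\lambda W=(\tilde A-1)W\oplus(\tilde B-1)W$ is nonzero, so $\mathrm{MC}_\lambda W\cong V$. ∎

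### Proof of Theorem A

If $\operatorname{char}k=p>0$, let $R$ be the strict henselization of $\mathbb Z_{(p)}$. Otherwise let $R=\overline{\mathbb Q}$. Fix maps $R\to k$ and $R\hookrightarrow\mathbb C$, and take the generator of $\pi_1^{\rm tame}(\mathbb G_{m,k})$ given by the positive loop in $\mathbb C^\times$. By Kummer theory, $L_\lambda$ is a lisse sheaf on $\mathbb G_{m,R}$ for each $\lambda\in\Lambda_k$.

We use two standard facts [SGA1, XIII; K80, 4.7]. Tameness is automatic in both, by Abhyankar's lemma, because $R$ has generic characteristic zero.

- There is a homomorphism $\pi_1(S(\mathbb C))\to\pi_1^{\rm tame}(S_k)$ with dense image, sending $\gamma_0,\gamma_1,\gamma_\infty$ to generators of inertia groups. A lisse sheaf on $S_R$ is tame on $S_k$, and its restrictions to $S_k$ and to $S(\mathbb C)$ define isomorphic pairs.
- Let $\pi:T\to S_R$ be the complement of finitely many disjoint sections in $\mathbb P^1\times S_R$. Then $R^i\pi_!$ and $R^i\pi_*$ of a lisse sheaf are lisse and commute with base change. Over $\mathbb C$ they agree with the topological direct images.

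By Lemma 4 with $\Lambda=\Lambda_k$ and induction on dimension, the pair of §2 is obtained from the trivial rank one pair by twists and convolutions with parameters in $\Lambda_k$. Perform the same operations on $S_R$, where a twist is a tensor product with $L_\alpha(s)\otimes L_\beta(s-1)$.

By the second fact, the result is a lisse sheaf on $S_R$ whose complex monodromy is our pair. By the first fact and §2, its restriction to $S_k$ is tame and has the stated local and global monodromy.

Any other tame sheaf with this local monodromy gives an isomorphic pair, by Lemma 2. It is therefore an isomorphic sheaf, since $\pi_1(S(\mathbb C))$ has dense image. ∎

## 4. Proof of Theorem B

We use the following facts from [A, §§2–5]. Motives for motivated cycles form a semisimple Tannakian category, in which Künneth projectors and polarizations are morphisms. For a motive $M$ over $\mathbb Q$ with motivic Galois group $G_M$, the group $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the $\ell$-adic realization through $G_M(\mathbb Q_\ell)$.

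A *family* of motives is, up to Tate twist, cut out of the cohomology of a smooth projective $S$-scheme by a projector built from algebraic cycles over $S$ and fibrewise Lefschetz involutions. Families are stable under tensor operations. They are also stable under kernels, images and cokernels of morphisms $f$ built in the same way. Indeed, let $f^\dagger$ be the adjoint for the polarizations. Then $f^\dagger f$ is semisimple with kernel $\ker f$, and its characteristic polynomial is independent of $s$. So the orthogonal projector onto $\ker f$ is a fixed rational polynomial in $f^\dagger f$, and likewise for $\ker f^\dagger=(\operatorname{im}f)^\perp$.

**Step 1: a family of varieties.** Let $V$ be the pair of §2 for $x=y=z=1$. Apply Lemma 4 repeatedly with $\Lambda=\{\pm1\}$. It produces $V$ from the trivial pair by $m$ applications of $\mathrm{MC}_{-1}$, with a twist before and after each. These $m+1$ twists are given by square roots of polynomials $h_0,\dots,h_m\in\{1,u,u-1,u(u-1)\}$.

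Define $U\to S$ over $\mathbb Q$ by
$$w^2=\prod_{i=0}^{m}h_i(u_i)\prod_{i=0}^{m-1}(u_i-u_{i+1}),\qquad u_i\in S,\quad u_i\ne u_{i+1},\quad u_m=s.$$
Let $H_s$ be the part of
$$\operatorname{im}\big(H^m_c(U_s,\mathbb Q)\to H^m(U_s,\mathbb Q)\big)$$
on which $w\mapsto-w$ acts by $-1$. We claim that the local system $H\otimes E$ is $V$.

Forget the variables $u_0,u_1,\dots$ one at a time. On each fibre $S\setminus\{u_{i+1}\}$ the coefficient system has monodromy $-1$ around $u_{i+1}$. So its cohomology, with or without supports, lies in degree $1$. Hence $\Phi_!$ and $\Phi_*$ are exact. By the Leray spectral sequence, the minus parts of $H_c^m$ and $H^m$ are the twisted iterates of $\Phi_!$ and $\Phi_*$.

If a map $W'\to W''$ has image $W$, exactness gives the factorization
$$\Phi_!W'\twoheadrightarrow\Phi_!W\to\Phi_*W\hookrightarrow\Phi_*W''.$$
The image of the composite is therefore $\mathrm{MC}_{-1}W$. The claim follows by induction.

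**Step 2: compactification.** Normalize $(\mathbb P^1)^m\times S$ in $U$. The result, together with its boundary, is étale locally a product with $S$.

To see this near a geometric point, replace $u_i$ by $u_i-s$ for each $i<m$ such that $u_i=s$ at that point. The boundary components through the point then have equations independent of $s$. The right side of the equation of $U$ becomes a unit times a function independent of $s$, and the unit is étale locally a square.

Apply functorial resolution of singularities to this variety and its boundary. This resolution commutes with smooth morphisms [Ko, Theorems 3.35 and 3.36], so it preserves the local product structure. We obtain a smooth projective $Z\to S$ over $\mathbb Q$, in which $U$ is the complement of a relative simple normal crossings divisor. The involution extends to $Z$. Let $D$ be the disjoint union of the components of the divisor.

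By [D, 8.2.7 and 8.2.8], the image of $H_c^m(U_s)\to H^m(Z_s)$ is the kernel of restriction to $D_s$, and the kernel of $H^m(Z_s)\to H^m(U_s)$ is the image of the Gysin map. So $H_s$ is the minus part of the image of
$$\ker\big(H^m(Z_s)\to H^m(D_s)\big)\longrightarrow\operatorname{coker}\big(H^{m-2}(D_s)(-1)\to H^m(Z_s)\big).$$
Thus $(H_s)$ is a family of motives. By Poincaré duality, cup product gives a nondegenerate pairing of motives $H_s\otimes H_s\to\mathbb Q(-m)$, invariant under monodromy. Put
$$M_s=\big(\textstyle\bigwedge^6H_s\big)(3m).$$
This family has rank $7$ and monodromy $\bigwedge^6V\cong V$.

**Step 3: the group is contained in $G_2$.** Let $s\in S(\mathbb Q)$. By the theorem of the fixed part [D, 4.1.1], the monodromy invariants in $H^*(Z_s^3)$ are the image of the cohomology of a smooth projective compactification of $Z\times_SZ\times_SZ$ over $\mathbb Q$. They therefore form a submotive. Hence so do the monodromy invariants in $\bigwedge^3H_s$, which over $E$ are $(\bigwedge^3V)^{G_2}=E\omega$.

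An element $g$ of the motivic Galois group of $H_s\oplus\mathbb Q(1)$ thus preserves the line $E\omega$, and so it normalizes $G_2$. Since $G_2$ has no outer automorphisms, Schur's lemma shows that $g$ acts on $V$ as $cg_0$, with $c$ a scalar and $g_0\in G_2$.

By density, $G_2$ preserves the pairing. So $g$ acts on $\mathbb Q(-m)$ by $c^2$, and on $M_s$ by $c^6c^{-6}\bigwedge^6g_0=\bigwedge^6g_0$. Thus $G_{M_s}\subset G_2$ over $E$.

**Step 4: equality.** The $\ell$-adic realizations of the $M_s$ form a lisse sheaf on $S_{\mathbb Q}$. We apply Hilbert's irreducibility theorem in its $\ell$-adic form [Se, §10.6]. It says that, for $s\in S(\mathbb Q)$ outside a thin set, the Galois representation at $s$ has the same image as $\pi_1(S_{\mathbb Q})$. For such $s$, the group $G_{M_s}$ contains the geometric monodromy, which is dense in $G_2$. Hence $G_{M_s}=G_2$ over $E$. ∎

## 5. Proof of Theorem C

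This section is not needed for Theorems A and B.

By Grothendieck's description of the tame fundamental group, the nontrivial local monodromies can be chosen as elements $g_1,\dots,g_n$ with product $1$ that generate a dense subgroup of $G_2$. Let $r_7(g),r_{14}(g),r_{49}(g)$ be the ranks of $g-1$ on $V$, $\mathfrak g$ and $\operatorname{End}V$. Cohomological rigidity says that $\sum r_{49}(g_i)=96$.

The $G_2$-module $\operatorname{End}V$ is a sum of irreducible modules of dimensions $1,7,14,27$. Since $96=2(7+14+27)$, inequality (1) must be an equality for each of them. So
$$\sum r_{14}(g_i)=28,\qquad\sum r_7(g_i)=14,\qquad\sum r_{49}(g_i)=96.$$

We list the possible ranks using the Jordan decomposition. Up to conjugacy, the semisimple part is $\operatorname{diag}(x,y,z)\in\mathrm{SL}_3$. Its centralizer is determined by the roots that are trivial on it, and the unipotent part runs through the unipotent classes of that centralizer. The nontrivial unipotent classes of $G_2$ itself have dimensions $6,8,10,12$ and Jordan types $(2,2,1,1,1)$, $(3,2,2)$, $(3,3,1)$, $(7)$ [L]. The other centralizers have only factors of type $A$.

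| Semisimple part | Centralizer | Its action on $V$ | $(r_{14},r_7,r_{49})$ |
|---|---|---|---|
| $(1,1,1)$ | $G_2$ | $7$ | $(6,2,20)$, $(8,4,30)$, $(10,4,32)$, $(12,6,42)$ |
| $(1,-1,-1)$ | $\mathrm{SO}_4$ | $1\otimes3+2\otimes2$ | $(8,4,24)$, $(10,4,32)$, $(10,6,38)$, $(12,6,40)$ |
| $(x,x,x)$, $x$ of order $3$ | $\mathrm{SL}_3$ | $1+3+3^*$ | $(6,6,30)$, $(10,6,38)$, $(12,6,42)$ |
| $(1,x,x^{-1})$, $x^2\ne1$ | $\mathrm{GL}_2$ | $3+2+2$ | $(10,4,32)$, $(12,6,42)$ |
| $(x,x,x^{-2})$, $x^2,x^3\ne1$ | $\mathrm{GL}_2$ | $2+2+1+1+1$ | $(10,6,38)$, $(12,6,42)$ |
| all others | torus | seven lines | $(12,6,42)$ |

In the last two rows, $r_{49}$ is smaller by $2$ when $-1$ is an eigenvalue. Whenever $r_{49}(g)$ is $36$ or $40$, the kernel of $g+1$ has dimension $2$.

Up to order, there are five ways to have $\sum r_{14}=28$.

- **$(6,6,8,8)$.** Here $\sum r_7\in\{12,16,20\}$, which is impossible.
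- **$(6,6,6,10)$.** The values of $r_7$ must be $2,2,6,4$. Then $\sum r_{49}=102$, which is impossible.
- **$(8,10,10)$.** The values of $r_7$ must be $4,4,6$. Then $\sum r_{49}\in\{92,94,98,100\}$, which is impossible.
- **$(6,10,12)$.** The values of $r_7$ must be $2,6,6$, and those of $r_{49}$ must be $20,36,40$. Negating the last two elements gives an irreducible triple with $\sum\operatorname{rk}(g_i-1)=2+5+5<14$. This contradicts (1).
- **$(8,8,12)$.** The values of $r_{49}$ must be $24,30,42$.

Only the last case remains. By the table, the local monodromies are an involution, a unipotent element of type $(3,2,2)$, and a regular element without the eigenvalue $-1$. Move the three points to $0,1,\infty$ in this order.

The eigenvalues at $\infty$ are $1,x^{\pm1},y^{\pm1},z^{\pm1}$, with $x,y,z\in\Lambda_k$, $xyz=1$ and $P\ne0$. By Lemma 2, the monodromy pair is isomorphic to the pair of Proposition 1. That pair is therefore irreducible, so $Q\ne0$. ∎

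## References

- [A] Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996), 5–49.
- [D] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971) and 44 (1974).
- [DR] M. Dettweiler and S. Reiter, *Rigid local systems and motives of type $G_2$*, with an appendix by M. Dettweiler and N. Katz, Compos. Math. 146 (2010), 929–963; arXiv:math/0605382.
- [DR00] M. Dettweiler and S. Reiter, *An algorithm of Katz and its application to the inverse Galois problem*, J. Symbolic Comput. 30 (2000).
- [F] J. Færgeman, *Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands*, arXiv:2405.18268.
- [FH] W. Fulton and J. Harris, *Representation Theory*, Springer, 1991.
- [GM] R. Guralnick and G. Malle, *Rational rigidity for $E_8(p)$*, Compos. Math. 150 (2014); arXiv:1207.1464.
- [K80] N. Katz, *Sommes exponentielles*, Astérisque 79 (1980).
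- [K96] N. Katz, *Rigid Local Systems*, Ann. of Math. Studies 139, 1996.
- [Ko] J. Kollár, *Lectures on Resolution of Singularities*, Ann. of Math. Studies 166, 2007.
- [L] R. Lawther, *Jordan block sizes of unipotent elements in exceptional algebraic groups*, Comm. Algebra 23 (1995), 4125–4156.
- [PRJ] S. Pineda Montoya, J. H. Rúa Muñoz and B. Jurčič Zlobec, *Generating pairs in $\mathfrak g_2$ related by an involution*, arXiv:2609.15497.
- [Sc] L. Scott, *Matrices and cohomology*, Ann. of Math. 105 (1977), 473–492.
- [Se] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.
- [SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, 1971.
- [Si] C. Simpson, *Products of matrices*, in Differential Geometry, Global Analysis, and Topology, CMS Conf. Proc. 12, 1991.
- [V] H. Völklein, *The braid group and linear rigidity*, Geom. Dedicata 84 (2001).
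- [Y] Z. Yun, *Motives with exceptional Galois groups and the inverse Galois problem*, Invent. Math. 196 (2014); arXiv:1112.2434.
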